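# Enhanced work and efficiency of two-parameter sudden-quench Otto cycles at arbitrary temperature and quench size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenching two parameters of a many-body working fluid together can give an Otto engine more work than two cycles that quench one parameter each. So far this has been supported by small-quench expansions, computed examples and physical arguments, and a gain in efficiency has been seen only in examples. Here we prove both effects for quenches of any size. For the trapped one-dimensional Bose gas, described by the thermodynamic Bethe ansatz and the local density approximation, the work enhancement is strictly positive at every temperature, repulsive coupling and atom number, in every power-law trap. The proof rests on a new inequality for the Lieb-Liniger model, namely that the pair correlation per particle increases with density. At zero temperature we obtain a sharp lower bound on the enhancement without the local density approximation. When both single-parameter cycles are engines, the two-parameter engine is more efficient than the volumetric one, and than the two run together unless these already exceed an explicit threshold. For the ferromagnetic transverse-field Ising model on any graph, we show that both the work and the ratio $\eta/(1-\eta)$, with $\eta$ the efficiency, are superadditive. Counterexamples mark the limits of the effect, and show that it does not extend to refrigerators in general.

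## I. Introduction

Ultracold gases and spin arrays allow several terms of a many-body Hamiltonian to be tuned independently, and Otto engines that use both the trap and the interactions of a quantum gas have been realized [1,2]. Such engines are hard to analyze at finite speed. The sudden-quench limit is an exception, because there the work is fixed by equilibrium expectation values [3].

Watson and Kheruntsyan [4] used this limit to compare a multi-parameter cycle with its single-parameter constituents. They gave a sufficient condition for the former to produce more work than the latter combined, and reduced it to the sign of a mixed susceptibility for small quenches. They also found large gains in work and efficiency in examples based on the one-dimensional (1D) Bose gas and the transverse-field Ising model (TFIM). Liu *et al.* [5] subsequently optimized the direction of a small multi-parameter quench, to second order in its amplitude.

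Two questions remain for finite quenches. The first is whether the work enhancement holds in every regime of these models. Reference [4] asserts this for the Bose gas, arguing that the normalized pair correlation $g^{(2)}(0)$ grows under compression. At fixed nonzero temperature that premise fails: $g^{(2)}(0)$ falls from about 2 to about 1 when a weakly interacting gas is compressed into the quasicondensate regime [6]. The second question is whether any general statement holds for the efficiency. As noted in Ref. [4], the analysis given there does not guarantee one.

In this work we address both questions with no expansion in quench size, temperature difference or coupling. Sections II and III reduce the problem to one monotonicity property, and Sec. IV derives its consequences for the Bose gas. We prove the property at zero temperature in Sec. V and at finite temperature in Sec. VI, which contains the main technical result. Section VII treats spin systems.

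## II. Two-parameter sudden quench Otto engine

We use the setting of Ref. [4], with Hamiltonian

$$
\hat H=\hat H_0+c^{(1)}\hat{\mathcal V}^{(1)}+c^{(2)}\hat{\mathcal V}^{(2)} . \tag{1}
$$

Each strength is switched between $c^{(\alpha)}_l>0$ and $c^{(\alpha)}_h=r_\alpha c^{(\alpha)}_l$, with $r_\alpha>1$. The state is frozen during each switch and equilibrates with a reservoir afterwards.

Four equilibrium states enter the comparison. The low energy state $l$ has temperature $T_l$, particle number $N_l$, and both strengths at their low values. The other three have temperature $T_h$ and particle number $N_h$. In state $1$ only $c^{(1)}$ is raised, in state $2$ only $c^{(2)}$ is raised, and in state $h$ both are. Heat engines have $N_h=N_l$, while thermo-chemical engines have $N_h\neq N_l$. For $j=l,1,2,h$ we define

$$
X_j=c^{(1)}_l\langle\hat{\mathcal V}^{(1)}\rangle_j,\qquad Y_j=c^{(2)}_l\langle\hat{\mathcal V}^{(2)}\rangle_j, \tag{2}
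$$

and write $\bar X_j=X_j-X_l$ and $\bar Y_j=Y_j-Y_l$.

The work outputs $w=-W$ of the two single-parameter cycles and of the two-parameter cycle are

$$
w_1=(r_1-1)\bar X_1,\qquad w_2=(r_2-1)\bar Y_2,\qquad w=(r_1-1)\bar X_h+(r_2-1)\bar Y_h. \tag{3}
$$

The cycle through state $j$ ejects the energy

$$
Q_j=\langle\hat H_0\rangle_j-\langle\hat H_0\rangle_l+\bar X_j+\bar Y_j \tag{4}
$$

into the low energy reservoir, and we abbreviate $Q\equiv Q_h$. When discussing efficiencies we take these energies to be positive. For a heat engine with positive output, this follows from the second law.

The efficiency is $\eta=w/(w+Q)$. It is convenient to work with

$$
\zeta=\frac{w}{Q}=\frac{\eta}{1-\eta},
$$

which increases with $\eta$. We define $\eta_\alpha$ and $\zeta_\alpha$ in the same way. The two single-parameter cycles run side by side have efficiency $\eta_{\rm pair}$, corresponding to $\zeta_{\rm pair}=(w_1+w_2)/(Q_1+Q_2)$.

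## III. Multi-parameter enhancement

From Eq. (3), the work enhancement is [4]

$$
-\Delta W\equiv w-w_1-w_2=(r_1-1)(X_h-X_1)+(r_2-1)(Y_h-Y_2). \tag{5}
$$

Everything below follows from a single property of the working fluid:

$$
\langle\hat{\mathcal V}^{(2)}\rangle\ \text{is a nondecreasing function of }c^{(1)}\text{ at fixed }c^{(2)},\,T_h,\,N_h . \tag{6}
$$

Let $F$ be the Helmholtz free energy, so that $\langle\hat{\mathcal V}^{(\alpha)}\rangle=\partial F/\partial c^{(\alpha)}$. Integrating Eq. (6) over $c^{(2)}$ shows that an increment of $F$ in $c^{(2)}$ is nondecreasing in $c^{(1)}$; that is, $F$ is supermodular [7]. Differentiating this increment with respect to $c^{(1)}$ shows that $\langle\hat{\mathcal V}^{(1)}\rangle$ is nondecreasing in $c^{(2)}$.

In addition, $F$ is concave in each strength, so each expectation value is nonincreasing in its own strength. Together these facts give

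$$
X_1\le X_h\le X_2,\qquad Y_2\le Y_h\le Y_1 . \tag{7}
$$

Hence $-\Delta W\ge0$ for all quench sizes, with strict inequality if the increase in Eq. (6) is strict. Since $w_\alpha$ depends on $r_\alpha$ alone, it also follows that $\sup w\ge\sup w_1+\sup w_2$.

The inequalities $X_h\le X_2$ and $Y_h\le Y_1$ play no role in Eq. (5), but they control the ejected energy. If $w_1>0$ and $w_2>0$, then Eq. (7) becomes

$$
0<\bar X_1\le\bar X_h\le\bar X_2,\qquad 0<\bar Y_2\le\bar Y_h\le\bar Y_1 . \tag{8}
$$

## IV. The 1D Bose gas

In units $\hbar=2m=k_B=1$, the Lieb-Liniger gas [8] in a power-law trap has

$$
\hat H=\sum_{i=1}^N\left(-\partial_{x_i}^2+A|x_i|^b\right)+2c\sum_{i<j}\delta(x_i-x_j),\qquad A,b,c>0 . \tag{9}
$$

We take $c^{(1)}=A$ and $c^{(2)}=c=g/2$. Then $\hat H_0$ is the kinetic energy, $\hat{\mathcal V}^{(1)}=\sum_i|x_i|^b$, and $\hat{\mathcal V}^{(2)}=\int dx\,\hat\Psi^\dagger\hat\Psi^\dagger\hat\Psi\hat\Psi$ is the integrated pair correlation. Cycle 1 is the volumetric cycle and cycle 2 is the interaction-driven cycle. The harmonic trap has $b=2$ and $r_1=\omega_h^2/\omega_l^2$.

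We will prove the strict form of Eq. (6) in two settings:

- for the exact ground state of Eq. (9), with any $N_h\ge2$ (Sec. V);
- for any $T_h>0$, in the thermodynamic Bethe ansatz (TBA) with the local density approximation (LDA), which is the description used at finite temperature in Ref. [4] (Sec. VI).

In both settings, therefore, $-\Delta W>0$ for all parameters.

### A. Two-parameter enhancement of the efficiency

Every equilibrium state obeys the virial theorem,

$$
2\langle\hat H_0\rangle=bA\langle\hat{\mathcal V}^{(1)}\rangle-c\langle\hat{\mathcal V}^{(2)}\rangle . \tag{10}
$$

For Eq. (9) this follows by dilating the coordinates, and we verify it within the LDA in Sec. VI B. Eliminating the kinetic energy from Eq. (4) gives

$$
\begin{aligned}
Q_1&=\left(1+\tfrac b2r_1\right)\bar X_1+\tfrac b2(r_1-1)X_l+\tfrac12\bar Y_1,\\
Q_2&=\left(1+\tfrac b2\right)\bar X_2+\tfrac12\bar Y_2-\tfrac12(r_2-1)Y_2,\\
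Q&=\left(1+\tfrac b2r_1\right)\bar X_h+\tfrac b2(r_1-1)X_l+\tfrac12\bar Y_h-\tfrac12(r_2-1)Y_h .
\end{aligned} \tag{11}
$$

All $X_j$ and $Y_j$ are nonnegative. Suppose that both single-parameter cycles produce work, so that Eq. (8) holds.

We first compare with the volumetric cycle. Dropping the last term of $Q$, and using $\bar X_h\ge\bar X_1>0$ and $0<\bar Y_h\le\bar Y_1$, we find $Q/\bar X_h\le Q_1/\bar X_1$. The first term of $w/Q$ in Eq. (3) is therefore at least $\zeta_1$. The second is at least $w_2/Q$, so

$$
\boxed{\ \zeta\ge\zeta_1+\frac{w_2}{Q},\qquad\text{and hence}\qquad\eta>\eta_1 .\ } \tag{12}
$$

We next compare with the two cycles run side by side. Equation (11) gives

$$
\begin{aligned}
Q_1+Q_2-Q={}&\left(1+\tfrac b2\right)\bar X_2-\left(1+\tfrac b2r_1\right)(X_h-X_1)\\
&+\tfrac12(Y_1-Y_h)+\tfrac12\bar Y_2+\tfrac12(r_2-1)(Y_h-Y_2).
\end{aligned} \tag{13}
$$

By Eq. (8), the second line is positive and $\bar X_2>X_h-X_1$. With $D=(r_1-1)(X_h-X_1)\ge0$, this yields $Q<Q_1+Q_2+bD/2$. Equation (5) yields $w\ge w_1+w_2+D$. Therefore

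$$
\zeta>\frac{w_1+w_2+D}{Q_1+Q_2+bD/2}\ge\min\left\{\zeta_{\rm pair},\frac2b\right\},
$$

which is equivalent to

$$
\boxed{\ \eta>\min\left\{\eta_{\rm pair},\ \frac{2}{b+2}\right\}.\ } \tag{14}
$$

In a harmonic trap, simultaneous control thus always improves on the combined efficiency of the separate cycles when that efficiency is at most $1/2$. The volumetric cycle alone never reaches the threshold, since Eq. (11) gives $\zeta_1<2/b$. A ceiling of $1/2$ is familiar from sudden quenches of harmonically trapped scale-invariant fluids [9].

## V. Zero temperature 1D Bose gas

Let $\kappa=1/(b+2)$. Rescaling $x_i\to A^{-\kappa}x_i$ in Eq. (9) shows that the ground state energy has the form $E=A^{2\kappa}\mathcal E(cA^{-\kappa})$. The function $\mathcal E$ is concave, being a minimum of linear functions. It is smooth because the ground state is nondegenerate, and $\mathcal E'>0$ for $N\ge2$ because the wave function is positive. Consequently

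$$
\langle\hat{\mathcal V}^{(2)}\rangle=A^{\kappa}\mathcal E'(cA^{-\kappa}),\qquad
A\frac{\partial\langle\hat{\mathcal V}^{(1)}\rangle}{\partial c}=A\frac{\partial\langle\hat{\mathcal V}^{(2)}\rangle}{\partial A}\ge\kappa\langle\hat{\mathcal V}^{(2)}\rangle>0 . \tag{15}
$$

This proves the strict form of Eq. (6), and it also bounds both terms of Eq. (5). Integrating over $A$ at $c=c_h$ gives $Y_2\le r_1^{-\kappa}Y_h$. Integrating over $c$ at $A=A_h$, where $\langle\hat{\mathcal V}^{(2)}\rangle\ge\langle\hat{\mathcal V}^{(2)}\rangle_h$, gives $r_1(X_h-X_1)\ge\kappa(r_2-1)Y_h$. Hence

$$
\boxed{\ -\Delta W\ge(c_h-c_l)\,\langle\hat{\mathcal V}^{(2)}\rangle_h\left[1-r_1^{-\kappa}+\kappa\left(1-r_1^{-1}\right)\right].\ } \tag{16}
$$

This holds from the ideal gas to the Tonks-Girardeau regime, with no Thomas-Fermi approximation. It is sharp. Each step is an equality for linear $\mathcal E$, so the ratio of the two sides tends to one as $c_l\to0$ at fixed $N_h$, $r_1$ and $r_2$.

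The same limit shows that Eq. (12) has no general counterpart with $\eta_2$ in place of $\eta_1$. For $b=2$, first-order perturbation theory gives

$$
E=N\sqrt A+\frac{N(N-1)}{\sqrt{2\pi}}\,cA^{1/4}+O(c^2).
$$

Take $T_l=T_h=0$, $N_l=1$, $N_h=9$, $A_l=1$, $r_1=81$ and $r_2=2$, and set $\epsilon=72c_l/\sqrt{2\pi}$. To leading order in $\epsilon$,

$$
w_1=\tfrac{20}{27}\epsilon,\qquad w_2=\epsilon,\qquad w=\tfrac{121}{27}\epsilon,\qquad Q_2=8,\qquad Q=40 .
$$

Both single-parameter cycles are engines, yet $\eta/\eta_2\to121/135<1$.

## VI. Finite temperature 1D Bose gas

At $T>0$ the temperature supplies a further scale, and the argument of Sec. V no longer fixes a sign. We instead prove an inequality for the uniform gas and then transfer it to the trap.

### A. Uniform gas

Write $\int_k=\int dk/2\pi$ and $\langle f,g\rangle=\int_kfg$. Let $K$ act as $(Kf)(k)=\int_qK(k-q)f(q)$, with $K(k)=2c/(c^2+k^2)$. The pressure is given by the Yang-Yang equations [10,11],

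$$
\varepsilon=k^2-\mu-TK\ln\left(1+e^{-\varepsilon/T}\right),\qquad P=T\int_k\ln\left(1+e^{-\varepsilon/T}\right). \tag{17}
$$

The solution is smooth in the parameters, and $\varepsilon-k^2$ is bounded. The filling function $\vartheta=1/(1+e^{\varepsilon/T})$ therefore has Gaussian tails and $\sup\vartheta<1$.

Define the standard dressing operator $S=(1-K\vartheta)^{-1}$, together with

$$
M=\vartheta S,\qquad u_0=S1,\qquad u_1=Sk,\qquad u_2=Sk^2 .
$$

Note that $M$ is symmetric and $u_0\ge1$. Differentiating Eq. (17) gives $\partial_\mu\varepsilon=-u_0$ and $\partial_k\varepsilon=2u_1$. The density, energy density and pressure are

$$
n=\langle1,M1\rangle,\qquad e=\langle k^2,M1\rangle,\qquad P=2\langle k,Mk\rangle, \tag{18}
$$

where the last expression follows from an integration by parts.

The local pair correlation $G=n^2g^{(2)}(0)$ equals $-\partial P/\partial c$ by the Hellmann-Feynman theorem [6]. The scaling $P(\lambda^2\mu,\lambda^2T,\lambda c)=\lambda^3P(\mu,T,c)$ gives $3P=2(\mu n+Ts)-cG$, where $s$ is the entropy density. Since $\mu n+Ts=e+P$, we recover the known expression [12,13]

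$$
cG=2e-P=2\langle k^2,M1\rangle-2\langle k,Mk\rangle . \tag{19}
$$

Now vary the filling function at fixed $c$. Since $\delta M=S^{\mathsf T}\delta\vartheta\,S$, we have $\delta n=\int_k\delta\vartheta\,u_0^2$ and $c\,\delta G=2\int_k\delta\vartheta\,(u_0u_2-u_1^2)$. Therefore

$$
c\,n^2\,\delta\!\left(\frac Gn\right)=\int_k\delta\vartheta\left[2n\left(u_0u_2-u_1^2\right)-cG\,u_0^2\right]. \tag{20}
$$

In Appendix A we prove that the bracket is positive at every rapidity:

$$
\boxed{\ 2n\left[u_0(k)u_2(k)-u_1(k)^2\right]>cG\,u_0(k)^2\qquad\text{for all }k .\ } \tag{21}
$$

The proof does not use the thermal form of $\vartheta$. Thus the pair correlation per particle grows whenever the filling function is increased, also in nonthermal states, where Eq. (19) remains valid [12,13].

For thermal states $\partial_\mu\vartheta=\vartheta(1-\vartheta)u_0/T>0$, and so

$$
\frac{\partial n}{\partial\mu}>0,\qquad\frac{\partial}{\partial\mu}\left(\frac Gn\right)>0\qquad\text{for all }\mu\text{ and all }T,c>0 . \tag{22}
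$$

Although $g^{(2)}(0)$ can fall under isothermal compression, $n\,g^{(2)}(0)$ always rises. Equivalently, $(\partial P/\partial c)_{n,T}=n(\partial G/\partial n)_{c,T}-G>0$: at fixed density and temperature, the pressure increases with the repulsion.

### B. Trapped gas

In the LDA the local chemical potential is $\mu_0-A|x|^b$ [14]. The free energy is the minimum of $\int dx\,[f(n,c,T)+A|x|^bn]$ over density profiles with $N$ particles, where $f$ is the uniform free energy density. It is concave in $A$ and in $c$, with derivatives $\int dx\,|x|^bn$ and $\int dx\,G$, as Sec. III requires.

By Eq. (19), the kinetic energy density is $e-cG=(P-cG)/2$. An integration by parts gives $\int dx\,P=bA\int dx\,|x|^bn$, and together these yield the virial theorem (10).

To prove Eq. (6), fix $c$ and $T$ and define

$$
\mathcal N(\mu)=\int dy\;n(\mu-|y|^b),\qquad\mathcal G(\mu)=\int dy\;G(\mu-|y|^b). \tag{23}
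$$

Both integrals converge, since $n$ decays exponentially as $\mu\to-\infty$ and $G/n$ is positive and increasing. We have

$$
N=A^{-1/b}\mathcal N(\mu_0),\qquad\langle\hat{\mathcal V}^{(2)}\rangle=N\,\frac{\mathcal G(\mu_0)}{\mathcal N(\mu_0)} .
$$

Raising $A$ at fixed $N$ raises $\mu_0$. It therefore suffices to show that $\mathcal G/\mathcal N$ is strictly increasing.

Choose any $\mu_1$, set $\lambda=\mathcal G(\mu_1)/\mathcal N(\mu_1)$, and let $\chi(\mu)=n\,(G/n-\lambda)$. The number $\lambda$ is a weighted average of $G/n$ over chemical potentials below $\mu_1$. By Eq. (22), there is then a point $\mu_*<\mu_1$ such that $\chi$ is negative below $\mu_*$, and positive and strictly increasing above it.

For $\mu>\mu_*$, we split $\int dy\,\chi(\mu-|y|^b)$ according to the sign of the integrand and change variables in each part:

$$
\begin{aligned}
\frac{\mathcal G(\mu)-\lambda\mathcal N(\mu)}{(\mu-\mu_*)^{1/b}}={}&\int_{-1}^1dy\;\chi\big(\mu_*+(\mu-\mu_*)(1-|y|^b)\big)\\
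&-\frac2b\int_{-\infty}^{\mu_*}d\nu\;\frac{|\chi(\nu)|}{\mu-\nu}\left(1+\frac{\mu_*-\nu}{\mu-\mu_*}\right)^{1/b}.
\end{aligned} \tag{24}
$$

The first integral strictly increases with $\mu$, and the second decreases. The left side vanishes at $\mu=\mu_1$, so it is positive for all $\mu>\mu_1$. This says that $\mathcal G(\mu)/\mathcal N(\mu)>\mathcal G(\mu_1)/\mathcal N(\mu_1)$.

The strict form of Eq. (6) follows, and with it

$$
\boxed{\ w>w_1+w_2\ } \tag{25}
$$

for every temperature, coupling, atom number, trap exponent and quench size. The efficiency bounds (12) and (14) hold in the same generality whenever both single-parameter cycles are engines.

## VII. Transverse-field Ising model

Consider any finite set of spins $1/2$, with $\hat H_0=0$ and

$$
\hat{\mathcal V}^{(1)}=-\sum_Bh_B\prod_{i\in B}\hat\sigma_i^z,\qquad
\hat{\mathcal V}^{(2)}=-\sum_BJ_B\prod_{i\in B}\hat\sigma_i^x,\qquad h_B,J_B\ge0, \tag{26}
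$$

where $B$ runs over subsets of sites. This class contains the ferromagnetic TFIM on any graph, including disordered and long-range versions, and the anisotropic XY model in zero field. The chain studied in Ref. [4] is a special case.

Building on work of Ginibre and Gallavotti [15,16], Benassi, Lees and Ueltschi proved a correlation inequality for these Hamiltonians (Corollary 2 of Ref. [17], after a relabeling of axes). It states that, at any temperature, $\langle\prod_{i\in B}\hat\sigma^x_i\rangle$ is nonincreasing in each $h_{B'}$. This gives Eq. (6), so $w\ge w_1+w_2$ for all quench sizes.

For the efficiency we obtain more than in the Bose gas, because now $Q_j=\bar X_j+\bar Y_j$. If both single-parameter cycles produce work, then Eq. (8) shows that all three ejected energies are positive, and that

$$
\zeta_1=\frac{(r_1-1)\bar X_1}{\bar X_1+\bar Y_1}\le\frac{(r_1-1)\bar X_h}{\bar X_h+\bar Y_h},\qquad
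\zeta_2=\frac{(r_2-1)\bar Y_2}{\bar X_2+\bar Y_2}\le\frac{(r_2-1)\bar Y_h}{\bar X_h+\bar Y_h}.
$$

The two right-hand sides add up to $\zeta$. Hence $\zeta\ge\zeta_1+\zeta_2$, or

$$
\boxed{\ \eta\ge\frac{\eta_1+\eta_2-2\eta_1\eta_2}{1-\eta_1\eta_2}>\max\{\eta_1,\eta_2\}.\ } \tag{27}
$$

For example, two single-parameter engines of efficiency $1/5$ guarantee a two-parameter efficiency of at least $1/3$. The derivation applies to any working fluid that obeys Eq. (6) and has $\hat H_0=0$.

The bound cannot be improved. As $T_h\to\infty$ at fixed quench size, the states $1$, $2$ and $h$ coincide and the first inequality in Eq. (27) becomes an equality. For the TFIM, $\bar X$ and $\bar Y$ are then positive, so the choice of $r_1$ and $r_2$ produces any pair of values $0<\eta_1,\eta_2<1$.

## VIII. Conclusions

We have proved that the two-parameter enhancement of work found in Ref. [4] holds for quenches of any size, both in the trapped 1D Bose gas and in a broad class of ferromagnetic spin systems. For the Bose gas at finite temperature, the essential step was the inequality (21), which implies that the pair correlation per particle of the Lieb-Liniger gas increases with density. At zero temperature the enhancement obeys the sharp bound (16).

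The same monotonicity constrains the ejected energy, and so gives the general efficiency bounds (12), (14) and (27). Two stronger statements are false. The two-parameter Bose engine need not be more efficient than the interaction-driven one (Sec. V), and enhanced work does not imply an enhanced coefficient of performance (Appendix B).

Our finite-temperature results for the trapped gas hold within the LDA. We have not proved Eq. (6) for the exact Hamiltonian (9) at finite $N$ and $T>0$, and we do not know whether the threshold in Eq. (14) can be removed.

## Appendix A: Proof of the dressed-function inequality

Let $\vartheta\ge0$ be any nonzero filling function with $\sup\vartheta<1$ such that $(1+k^2)\vartheta$ is bounded and integrable. Because $K>0$ and $\int_kK=1$, the series

$$
R=SK=K+K\vartheta K+K\vartheta K\vartheta K+\cdots
$$

converges to a bounded, positive, symmetric kernel. In terms of it, $S=1+R\vartheta$, $S^{\mathsf T}=1+\vartheta R$ and $M=\vartheta+\vartheta R\vartheta$. The operator

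$$
M=\vartheta^{1/2}\left(1-\vartheta^{1/2}K\vartheta^{1/2}\right)^{-1}\vartheta^{1/2}
$$

is positive semidefinite, since $K$ has norm one on $L^2$.

The strategy is to show that $(k-q)^2R(k,q)/[u_0(k)u_0(q)]$ is a kernel of negative type in the sense of Schoenberg [18], with a remainder that we can estimate.

For $p=1,2$, let $K_p$ and $R_p$ have kernels $(k-q)^pK(k-q)$ and $(k-q)^pR(k,q)$. Both $K_1$ and $K_2$ are bounded, $K_1$ is antisymmetric, and the Lorentzian form of $K$ gives

$$
K_2(k-q)=2c-c^2K(k-q). \tag{A1}
$$

In each term of the series for $R$, write $k-q$ as the sum of the differences between neighboring rapidities. One power of $k-q$ replaces one factor $K$ by $K_1$. Two powers either replace one factor by $K_2$, or replace two factors by $K_1$ with weight 2. Summing the strings to the left, to the right and in between gives

$$
R_1=SK_1S^{\mathsf T},\qquad R_2=S\left(K_2+2K_1MK_1\right)S^{\mathsf T}. \tag{A2}
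$$

The rearrangement is allowed because all the series converge absolutely under the stated conditions on $\vartheta$.

Fix a rapidity $k_0$. Below, $u_0$, $u_1$ and $u_2$ are evaluated at $k_0$ when they appear as numbers, and $v=u_1/u_0$. Let $\delta_{k_0}$ be the point mass with $\langle\delta_{k_0},f\rangle=f(k_0)$, and define the signed measures

$$
\phi=\frac{\delta_{k_0}}{u_0}-\frac{\vartheta}{n},\qquad\psi=S^{\mathsf T}\phi . \tag{A3}
$$

Then $\langle\psi,1\rangle=\langle\phi,S1\rangle=1-1=0$, so the constant in Eq. (A1) does not contribute to $\langle\psi,K_2\psi\rangle$. Using Eq. (A2) and the antisymmetry of $K_1$, we obtain

$$
-\langle\phi,R_2\phi\rangle=c^2\langle\psi,K\psi\rangle+2\langle K_1\psi,MK_1\psi\rangle . \tag{A4}
$$

We evaluate the left side directly. The point mass does not contribute with itself, because $R_2(k_0,k_0)=0$. From $R\vartheta=S-1$ and Eq. (19),

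$$
\int_qR_2(k_0,q)\vartheta(q)=k_0^2u_0-2k_0u_1+u_2,\qquad\langle\vartheta,R_2\vartheta\rangle=cG .
$$

The second identity also shows that $G>0$. It follows that

$$
-\langle\phi,R_2\phi\rangle=\frac2n\left[\frac{u_2}{u_0}-v^2+(v-k_0)^2\right]-\frac{cG}{n^2}. \tag{A5}
$$

Next we bound the last term of Eq. (A4). Using Eq. (A2), and $\langle\vartheta,R_1\vartheta\rangle=0$ by antisymmetry,

$$
\langle1,MK_1\psi\rangle=\langle\vartheta,R_1\phi\rangle=\frac1{u_0}\int_q\vartheta(q)(q-k_0)R(q,k_0)=v-k_0 .
$$

The Cauchy-Schwarz inequality for the form $\langle\cdot,M\cdot\rangle$, with $\langle1,M1\rangle=n$, then gives

$$
\langle K_1\psi,MK_1\psi\rangle\ge\frac{(v-k_0)^2}{n}. \tag{A6}
$$

On inserting Eqs. (A5) and (A6) into Eq. (A4), the terms in $(v-k_0)^2$ cancel. Multiplying by $n^2u_0^2$ leaves

$$
2n\left(u_0u_2-u_1^2\right)-cG\,u_0^2\ge c^2n^2u_0^2\,\langle\psi,K\psi\rangle . \tag{A7}
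$$

Finally, $K(k)=\int dt\,e^{-c|t|}e^{itk}$, so that

$$
\langle\psi,K\psi\rangle=\int dt\;e^{-c|t|}\left|\langle\psi,e^{itk}\rangle\right|^2 .
$$

The measure $\psi$ is a point mass of weight $1/u_0$ plus an integrable function. By the Riemann-Lebesgue lemma, $|\langle\psi,e^{itk}\rangle|\to1/u_0$ at large $|t|$. The integral is therefore strictly positive, which proves Eq. (21).

The constant in Eq. (21) is optimal. For even $\vartheta$ and $c\to\infty$, both sides at $k=0$ equal $(4n/c)\int_qq^2\vartheta(q)$ to leading order.

## Appendix B: Refrigerator operation

When the cycle runs as a refrigerator, it extracts the energy $-Q$ from the cold reservoir at a work cost $-w$, so its coefficient of performance is $\mathrm{CoP}=Q/w$. Appendix B of Ref. [4] argues that $-\Delta W>0$ implies $\mathrm{CoP}>\mathrm{CoP}_{\rm pair}$, where $\mathrm{CoP}_{\rm pair}=(Q_1+Q_2)/(w_1+w_2)$. This implication fails even for the TFIM.

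Take a periodic chain of $N\ge3$ spins, with transverse field $c^{(1)}=h$ and nearest-neighbor coupling $c^{(2)}=J$. Consider the successive limits $J_h\to\infty$, then $h_h\to\infty$, then $T_h>T_l\to\infty$, at fixed $h_l$ and $J_l$.

State $l$ becomes maximally mixed, so $X_l,Y_l\to0$. State $1$ is polarized along $z$, with $X_1\to-Nh_l$ and $Y_1\to0$. States $2$ and $h$ are both ferromagnetically ordered along $x$, with $X\to0$ and $Y\to-NJ_l$. Hence

$$
-Q_1\to Nh_l,\qquad-Q_2\to NJ_l,\qquad-Q\to NJ_l ,
$$

and all three cycles cool.

The costs $-w$ and $-w_1-w_2$ are both dominated by the same term proportional to $J_h$, so their ratio tends to one. At the same time $-\Delta W>0$ by Eqs. (5) and (7), since $X_h>X_1$. Nevertheless,

$$
\frac{\mathrm{CoP}}{\mathrm{CoP}_{\rm pair}}\to\frac{J_l}{h_l+J_l}<1, \tag{B1}
$$

and this ratio can be made arbitrarily small by taking $h_l\gg J_l$.
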